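# Turán-Type Theorems for Crossing Paths and Matchings in Convex Point Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many $r$-gons can $n$ points in convex position span if no $k$ of them form a crossing path? For $2\le k\le r$, Füredi, Jiang, Kostochka, Mubayi and Verstraëte showed that the answer is $\binom n{r-1}$ times a factor whose order lies between $k/\log r$ and $k$. They asked whether, for $k=2$, this factor tends to zero as $r$ grows. We show that it does, and that it equals $(1+o(1))/\ln r$. For all $2\le k\le r$, we determine the factor up to absolute constants: it is $\Theta(\min\{k,k^2/\log r\})$. We also make partial progress on the corresponding problem for matchings, finding the exact Turán number for exponentially many of the $r$-partite patterns.

## 1 Introduction

Let $[n]=\{1,\dots,n\}$ label $n$ points in convex position, in clockwise order, and let $e$ be an $r$-subset of $[n]$. To *move* a vertex $v\in e$ is to replace it by a point strictly between $v$ and the next vertex of $e$, clockwise.

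Let $2\le k\le r$, and write $\ell=k-1$ throughout. A *crossing path* $P_k^r$ is a sequence of $r$-sets $e_0,\dots,e_\ell$ in which $e_i$ is obtained from $e_{i-1}$ by moving $v_i$, where $v_1,\dots,v_\ell$ are clockwise consecutive vertices of $e_0$. For example, $P_2^3$ is a pair of triangles on the same side of a common edge.

We write $\operatorname{ex}(n,P_k^r)$ for the largest size of a family of $r$-sets that contains no $P_k^r$, and we study
$$
\underline\gamma(r,k)=\liminf_{n\to\infty}\frac{\operatorname{ex}(n,P_k^r)}{\binom n{r-1}},\qquad
\overline\gamma(r,k)=\limsup_{n\to\infty}\frac{\operatorname{ex}(n,P_k^r)}{\binom n{r-1}} .
$$

We also consider matchings. Regard each $r$-set as a tuple $x_1<\dots<x_r$. For $\varepsilon\in\{+1,-1\}^r$, an *$\varepsilon$-clique* of size $m\ge2$ is a sequence of $r$-sets $x^1,\dots,x^m$ such that

1. $\varepsilon_ix_i^1<\dots<\varepsilon_ix_i^m$ for every $i$; and
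2. $x_i^a<x_{i+1}^b$ for all $a,b$ and all $i<r$.

These are the cliques of the $r$-partite patterns studied in [1]. When all signs agree, we get $m$ pairwise interlacing $r$-gons, called a *crossing matching*. We write $\operatorname{ex}(n,\varepsilon,m)$ for the largest size of a family with no such clique, and we put $d=m-1$.

### 1.1 Previous Work

Füredi, Jiang, Kostochka, Mubayi and Verstraëte [3, Theorem 2.3] proved that, for $2\le k\le r$,
$$
\frac{k-1}{3\ln 2r}\le\underline\gamma(r,k)\le\overline\gamma(r,k)\le\frac{(k-1)(r-1)}r. \tag{1}
$$
They also showed that $\underline\gamma(r,r)\ge r-2$ and $\overline\gamma(r,2)\le1/2$, and they left open whether $\overline\gamma(r,2)\to0$ as $r\to\infty$. For triangles, work of Füredi, Mubayi, O'Neill and Verstraëte and of Damásdi and Frankl gives $\underline\gamma(3,2)=\overline\gamma(3,2)=4/9$ (see [4]).

For matchings, the basic result is due to Capoyleas and Pach [2]: a graph on $n\ge2d+1$ points in convex position with no $m$ pairwise crossing edges has at most $\binom n2-\binom{n-2d}2$ edges. Anastos, Jin, Kwan and Sudakov [1, Theorems 1.17 and 1.18] proved that, for every $\varepsilon$,
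$$
\operatorname{ex}(n,\varepsilon,m)\ge\binom nr-\binom{n-rd}r, \tag{2}
$$
where the last term is zero if $n<rd$. They showed that equality holds when $m=2$ and when the signs alternate. Their general upper bound, for large $n$, is $O(r^2d\binom n{r-1})$. For crossing matchings, [3] gives the upper bound $2(r-1)d\binom n{r-1}$.

### 1.2 New Results

We answer the question of [3] and close the gap in (1) up to an absolute constant. The lower bound in (1) has the right order when $k$ is bounded, the upper bound has the right order when $k\ge\ln r$, and in between the growth is quadratic in $k$. In particular, $\overline\gamma(r,k)\to0$ exactly when $k=o(\sqrt{\log r})$. Table 1 lists the results.

| Forbidden configuration | Previous bounds | New bounds |
|---|---|---|
| $P_2^r$ | $1/(3\ln 2r)$ to $1/2$ | $(1+o(1))/\ln r$ (Theorem 2) |
| $P_k^r$, $2\le k\le r$ | $\Omega(k/\log r)$ to $O(k)$ | $\Theta(\min\{k,k^2/\log r\})$ (Theorem 4) |
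| $\varepsilon$-clique, no three consecutive signs equal | exact for $m=2$, $r=2$, or alternating signs | exact for all $n$ and $m$ (Theorem 5) |
| any $\varepsilon$-clique | $rd$ to $O(r^2d)$ | $rd$ to $2rd$ (Theorem 6) |

*Table 1. Numerical entries are coefficients of $\binom n{r-1}$ as $n\to\infty$.*

Our results on matchings are only partial. We do not determine whether (2) is tight when three consecutive signs agree, and this includes crossing matchings with $r,m\ge3$.

Section 2 proves two elementary bounds. Section 3 describes three ways of cutting the family of all $r$-sets into manageable pieces. Section 4 applies them to prove the theorems.

## 2 Easy Results

### 2.1 Paths Inside an Interval

The first lemma is a weak form of [3, Theorem 2.1], and we prove it by the deletion argument used in that paper. Here a vertex moves to the right, without leaving the interval or reaching the next vertex.

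**Lemma 1.** *Let $F$ be a family of $\ell$-subsets of an interval of $L$ points. If $|F|>\ell\binom L{\ell-1}$, then $F$ contains sets $f_0,\dots,f_\ell$ such that each $f_i$ is obtained from $f_{i-1}$ by moving its $i$th vertex.*

*Proof.* Let $F_\ell=F$. For $i=\ell,\dots,1$, let $F_{i-1}$ consist of those members of $F_i$ whose $i$th vertex can be moved so as to give another member of $F_i$.

Two sets in $F_i\setminus F_{i-1}$ cannot differ only in their $i$th vertex, since one could then be moved to the other. Thus $|F_i\setminus F_{i-1}|\le\binom L{\ell-1}$, and $F_0$ is nonempty. Take $f_0\in F_0$ and successively choose $f_i\in F_i$ by moving the $i$th vertex of $f_{i-1}$. ∎

### 2.2 Families with No Moves

As in the lower bound of [3], the next construction discards sets with long gaps. It then uses the familiar device of Graham and Sloane [5] of restricting the sum of the vertices.

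**Lemma 2.** *For every integer $N\ge1$ and all $2\le k\le r$,*
$$
\underline\gamma(r,k)\ge\frac Nr\Bigl(1-r(1-1/N)^{r-1}\Bigr).
$$

*Proof.* Let $w=\lfloor n/N\rfloor$. Consider the $r$-sets in which each vertex is followed by the next within clockwise distance $w$. By the union bound, they make up a fraction at least $1-r(1-1/N)^{r-1}-o(1)$ of all $r$-sets.

Keep those whose sum modulo $n$ lies in $\{z,z+w,\dots,z+(N-1)w\}$. For some $z$, this retains a fraction at least $N/n$ of them. A move increases the sum modulo $n$ by a number between $1$ and $w-1$, so it leaves the family. Hence the family contains no $P_k^r$. The bound follows because $\binom nr/n\sim\binom n{r-1}/r$. ∎

## 3 Points of View

For an $r$-set $x_1<\dots<x_r$, put $x_0=0$ and $x_{r+1}=n+1$. Its *gaps* are the numbers $g_i=x_{i+1}-x_i-1$ for $0\le i\le r$.

### 3.1 The Block View

Lemma 1 is strongest in a long interval, so we apply it to the longest of many intervals.

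Let $B=\lfloor(r+1)/k\rfloor$ and $q=Bk$, so that $q>(r+1)/2$ and $q\ge2$. For $1\le b\le B$, the $b$th *block* of an $r$-set is the interval of points strictly between $x_{(b-1)k}$ and $x_{bk}$. Each block contains exactly $\ell$ vertices of the set.

**Lemma 3.** *Let $G=\max\{g_0,\dots,g_{q-1}\}$ for a uniformly random $r$-set. Then*
$$
\operatorname{ex}(n,P_k^r)\le\ell^2\binom nr\,\mathbb E\Bigl[\frac1{G+1}\Bigr].
$$

*Proof.* In each $r$-set, select the longest block, taking the leftmost in case of a tie. The selection depends only on $x_k,x_{2k},\dots,x_{Bk}$, so it does not change when we rearrange the vertices inside the selected block. The $r$-sets are therefore partitioned into classes, each obtained by fixing the vertices outside the selected block and choosing the $\ell$ vertices inside it freely.

If that block has $L$ points, then the class has $\binom L\ell$ members. A sequence as in Lemma 1, together with the fixed vertices, is a $P_k^r$. Thus a $P_k^r$-free family contains a fraction at most
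$$
\ell\binom L{\ell-1}\Big/\binom L\ell=\frac{\ell^2}{L-\ell+1}
$$
of the class.

For every member of the class, $L-\ell$ is the largest sum of the gaps of a block, so $L-\ell\ge G$. Summing over the classes proves the lemma. ∎

### 3.2 The Cell View

Lemma 2 prevents every move, but to exclude a path it is enough to stop one of its $\ell$ moves. We now overlay many families, each of which immobilizes a different subset of the vertices.

Partition $[n]$ into $N$ intervals, called *cells*, of sizes $\lfloor n/N\rfloor$ or $\lceil n/N\rceil$. Let $w=\lceil n/N\rceil$. A vertex of an $r$-set is *trapped* if it is not the largest vertex of that set in its cell. A trapped vertex can move only within its cell.

Given $K\ge1$, call an $r$-set *good* if every $\ell$ cyclically consecutive vertices of it include at least $2K$ trapped ones.

**Lemma 4.** *Fix $r,k,N$ and $K$. If there are $M$ good $r$-sets, then*
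$$
\operatorname{ex}(n,P_k^r)\ge KM/w-O(n^{r-2}).
$$

*Proof.* Number the trapped vertices of a good set $e$ in increasing order. For $1\le j\le K$, let $S_j(e)$ consist of those whose number is congruent to $j$ modulo $K$.

Any $\ell$ cyclically consecutive vertices form at most two runs in the linear order, and one of these runs contains at least $K$ trapped vertices. Therefore:

$(\ast)$ *each $S_j(e)$ meets every set of $\ell$ cyclically consecutive vertices of $e$.*

By averaging, there is a residue $z$ modulo $w$ such that at least $KM/w$ pairs $(e,j)$, with $e$ good, have $\sum_{v\in S_j(e)}v\equiv z\pmod w$. Call a nonempty set of points *special* if its sum is congruent to $z$.

Only $O(n^{r-2})$ of the $r$-sets have two distinct special subsets. To see this, fix the index sets $I$ and $J$ of the two subsets. By symmetry, we may choose $i\in I\setminus J$ and $h\in J$. Fix all vertices except $x_i$ and $x_h$. The congruence for $J$ leaves at most $N$ choices for $x_h$, and the congruence for $I$ then leaves at most $N$ choices for $x_i$.

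Let $H$ consist of the good sets $e$ that have exactly one special subset, denoted $S(e)$, and for which $S(e)$ is one of $S_1(e),\dots,S_K(e)$. We have shown that $|H|\ge KM/w-O(n^{r-2})$.

Suppose that $e,e'\in H$ and that $e'$ is obtained from $e$ by moving $v$ to $v'$. We claim that $v\notin S(e)$ and $S(e')=S(e)$.

Assume first that $v\in S(e)=S_j(e)$. Then $v$ is trapped, so $v'$ lies in the same cell and $0<v'-v<w$. The move preserves the rank and the cell of every vertex. Hence $S_j(e')=(S_j(e)\setminus\{v\})\cup\{v'\}$, which is not special, while $S_i(e')=S_i(e)$ for all $i\ne j$. It follows that $S(e')=S_i(e)$ for some $i\ne j$. This is a second special subset of $e$, a contradiction.

Thus $v\notin S(e)$. Then $S(e)$ is a special subset of $e'$, so it equals $S(e')$. This proves the claim.

If $e_0,\dots,e_\ell\in H$ formed a crossing path, then the claim would show that all these sets have the same special subset, and that it contains none of the $\ell$ moved vertices. This contradicts $(\ast)$. ∎

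### 3.3 The Plane View

For matchings, we cut the set $\Omega=\{x\in\mathbb Z^r:1\le x_1<\dots<x_r\le n\}$ into planar pieces. We first solve the problem that arises in a single piece.

Let $D\subset\mathbb Z^2$ be finite. A *chain of $D$* is a sequence of $m$ points, strictly increasing in both coordinates, such that all lattice points of its bounding rectangle lie in $D$. A *square of $D$* is a translate of $\{0,\dots,d\}^2$ contained in $D$, and $\sigma(D)$ is the number of squares. We call $D$ *tight* if every set that meets all chains of $D$ has at least $\sigma(D)$ points.

The next lemma is close to Jonsson's results on fillings of stack polyominoes [6]. We derive it from the Capoyleas–Pach theorem.

**Lemma 5.** *Let $D$ be a finite set consisting of the points $(s,t)\in\mathbb Z^2$ that satisfy some upper and lower bounds on $s$, $t$ and $s+t$, and some lower bounds on $t-s$. Then $D$ is tight.*

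*Proof.* Consider first the triangle $T=\{(s,t):1\le s<t\le M\}$. Its chains are the sets of $m$ pairwise crossing chords of a convex $M$-gon, and $\sigma(T)=\binom{M-2d}2$, taken to be zero if $M<2d$. By [2], $T$ is tight.

Next, suppose that $E$ is tight and that $U$ is closed upwards in the coordinatewise order. We show that $E\cap U$ is tight. Let $Z$ meet every chain of $E\cap U$. Add to $Z$ all points outside $U$ that are lower-left corners of squares of $E$. There are $\sigma(E)-\sigma(E\cap U)$ such points.

A chain of $E$ that starts in $U$ is a chain of $E\cap U$, and any other chain of $E$ starts at an added point. The enlarged set therefore has at least $\sigma(E)$ points, so $|Z|\ge\sigma(E\cap U)$. By symmetry, intersecting with a set that is closed downwards also preserves tightness.

Finally, $D$ is the intersection of a translate of a large triangle with one set of each of these two kinds. ∎

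Split $\{1,\dots,r\}$ into nonempty sets $I$ and $J$ so that $i$ and $i+1$ are separated whenever $\varepsilon_i=\varepsilon_{i+1}$. With $\mathbf e_i$ denoting the unit vectors, let
$$
\mathbf u=\sum_{i\in I}\varepsilon_i\mathbf e_i,\qquad \mathbf v=\sum_{i\in J}\varepsilon_i\mathbf e_i .
$$
The cosets of $\mathbb Z\mathbf u+\mathbb Z\mathbf v$ partition $\Omega$. Choose one point $p$ in each coset, and identify the corresponding piece of $\Omega$ with
$$
D_p=\{(s,t)\in\mathbb Z^2:p+s\mathbf u+t\mathbf v\in\Omega\}.
$$

**Lemma 6.** *Every chain of $D_p$ is an $\varepsilon$-clique of size $m$, and $\sum_p\sigma(D_p)\ge\binom{n-rd}r$.*

*Proof.* Let $x^1,\dots,x^m$ be a chain. The first condition for a clique is immediate.

For the second condition, suppose first that $i$ and $i+1$ lie in different parts. Some point of the bounding rectangle has $i$th coordinate $x_i^a$ and $(i+1)$st coordinate $x_{i+1}^b$. This point is in $\Omega$, so $x_i^a<x_{i+1}^b$. If $i$ and $i+1$ lie in the same part, then their signs differ. The maximum of $x_i$ and the minimum of $x_{i+1}$ then occur at the same end of the chain, and the inequality again follows.

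There are $\binom{n-rd}r$ translates of $\{0,\dots,d\}^r$ in $\Omega$. In each, take the corner $y$ that minimizes every $\varepsilon_iy_i$. The points $y+s\mathbf u+t\mathbf v$ with $0\le s,t\le d$ form a square of some $D_p$, and different translates give different squares. ∎

## 4 Results Based on the Three Views

### 4.1 Upper Bounds for Paths

**Theorem 1.** *For $2\le k\le r$, we have $\overline\gamma(r,k)=O(k^2/\log r)$, with an absolute implied constant. More precisely, as $r\to\infty$, uniformly in $k$,*
$$
\overline\gamma(r,k)\le(1+o(1))\frac{(k-1)^2}{\ln r}.
$$

*Proof.* We evaluate the expectation in Lemma 3. Let $X_0,\dots,X_r$ be independent exponential random variables of mean $1$. Put $X=\sum_iX_i$ and $Y=\max\{X_0,\dots,X_{q-1}\}$. As $n\to\infty$, the vector $(g_i/n)_i$ converges in distribution to the uniform distribution on the simplex, which is the law of $(X_i/X)_i$.

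For $y\ge1$, considering only $g_0$ and $g_1$ gives
$$
\Pr[G+1\le y]\le y^2\binom n{r-2}\Big/\binom nr=O_r(y^2/n^2).
$$
The variables $n/(G+1)$ are therefore uniformly integrable, and their expectations tend to $\mathbb E[X/Y]$.

The sum $X$ is independent of $(X_i/X)_i$, and $\mathbb E[1/X]=1/r$. Hence $\mathbb E[X/Y]=r\,\mathbb E[1/Y]$. Lemma 3 now gives
$$
\overline\gamma(r,k)\le\ell^2\,\mathbb E[1/Y]=\ell^2\int_0^\infty\frac{(1-e^{-y})^q}{y^2}\,dy .
$$

The integral is finite for every $q\ge2$. For large $q$, split it at $1$ and at $y_0=\ln q-2\ln\ln q$. The three parts are at most
$$
(1-1/e)^{q-2},\qquad e^{-(\ln q)^2},\qquad 1/y_0,
$$
respectively. Their sum is $(1+o(1))/\ln q$. Since $q>(r+1)/2$, both assertions follow. ∎

**Theorem 2.** *As $r\to\infty$, both $\underline\gamma(r,2)$ and $\overline\gamma(r,2)$ are $(1+o(1))/\ln r$.*

*Proof.* Theorem 1 gives the upper bound. For the lower bound, apply Lemma 2 with $N=\lfloor(r-1)/(\ln r+\ln\ln r)\rfloor$. Then $r(1-1/N)^{r-1}\le1/\ln r$ and $N/r\sim1/\ln r$. ∎

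### 4.2 Lower Bounds for Paths

**Theorem 3.** *For $9\le k\le r$,*
$$
\underline\gamma(r,k)\ge\frac{\ell^2}{320\,(2\ell+8\ln2r)} .
$$

*Proof.* We apply Lemma 4 with the following parameters:
$$
\mu=2\ell+8\ln2r,\qquad a=\frac\mu{r-1},\qquad
N=\max\Bigl\{1,\Bigl\lfloor\frac\ell{5a}\Bigr\rfloor\Bigr\},\qquad K=\lfloor\ell/4\rfloor .
$$
Note that $N\ge\ell/(10a)$ and $K\ge\ell/8$. We show that at least half of all $r$-sets are good when $n$ is large.

Each cell contains at most one vertex that is not trapped. It is therefore enough that every $\ell$ cyclically consecutive vertices meet at most $\ell/2$ cells. This always holds if $N=1$, so assume that $N\ge2$. Then $aN\le\ell/5$.

We claim that, in at least half of the $r$-sets, every $\ell$ cyclically consecutive vertices lie in an arc of at most $an+1$ points. This is trivial if $a\ge1$, so suppose that $a<1$.

Condition a random $r$-set on containing a given point. The number of its vertices among the next $\lfloor an\rfloor$ points converges in distribution to a binomial variable of mean $\mu\ge2\ell$. By Chernoff's inequality, this variable is less than $\ell$ with probability at most
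$$
e^{-\mu/8}=\frac{e^{-\ell/4}}{2r}.
$$
A union bound over the $r$ vertices proves the claim for large $n$.

For large $n$, an arc of at most $an+1$ points meets at most
$$
\frac{an}{\lfloor n/N\rfloor}+2\le\frac\ell4+2\le\frac\ell2
$$
cells, since $\ell\ge8$. Thus at least half of all $r$-sets are good. Lemma 4 yields
$$
\underline\gamma(r,k)\ge\frac{KN}{2r}\ge\frac{\ell^2(r-1)}{160\,\mu r}\ge\frac{\ell^2}{320\,\mu}.
$$
This is the stated bound. ∎

**Theorem 4.** *There are absolute constants $c,C>0$ such that, for all $2\le k\le r$,*
$$
c\min\Bigl\{k,\frac{k^2}{\ln r}\Bigr\}\le\underline\gamma(r,k)\le\overline\gamma(r,k)\le C\min\Bigl\{k,\frac{k^2}{\ln r}\Bigr\}.
$$

*Proof.* The upper bound combines Theorem 1 with the upper bound in (1). The lower bound follows from Theorem 3 when $k\ge9$, and from the lower bound in (1) when $k\le8$. ∎

### 4.3 Matchings

Up to reversing all signs, the next theorem covers $F_{r+1}$ of the $2^{r-1}$ sign vectors, where $F_j$ is the $j$th Fibonacci number. For triangles, it covers every $3$-partite pattern except the crossing matching.

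**Theorem 5.** *If $r\ge2$ and no three consecutive entries of $\varepsilon$ are equal, then, for all $n$ and $m$,*
$$
\operatorname{ex}(n,\varepsilon,m)=\binom nr-\binom{n-rd}r .
$$

*Proof.* By (2), we need only prove the upper bound. The pairs $\{i,i+1\}$ with $\varepsilon_i=\varepsilon_{i+1}$ are disjoint. If the common sign is positive, put $i\in I$ and $i+1\in J$. If it is negative, put $i\in J$ and $i+1\in I$. Assign the remaining indices so that both parts are nonempty.

For each such pair, the inequality $x_i<x_{i+1}$ is a lower bound on $t-s$. Every other inequality defining $\Omega$ bounds $s$, $t$ or $s+t$. By Lemma 5, every $D_p$ is tight.

If $H\subseteq\Omega$ contains no $\varepsilon$-clique of size $m$, then $\Omega\setminus H$ meets every chain of every $D_p$. By Lemma 6,
$$
|\Omega\setminus H|\ge\sum_p\sigma(D_p)\ge\binom{n-rd}r .
$$
This is the required bound on $|H|$. ∎

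For arbitrary signs, $t-s$ may be bounded on both sides. Cutting each piece in two then costs a factor of two.

**Theorem 6.** *For every $r\ge2$ and every $\varepsilon$, we have $\operatorname{ex}(n,\varepsilon,m)\le2rd\binom{n-1}{r-1}$.*

*Proof.* If the signs alternate, this follows from Theorem 5. Otherwise, put $i$ and $i+1$ in different parts exactly when their signs agree. No inequality defining $\Omega$ then involves $s+t$.

Each nonempty $D_p$ therefore has the form $R\cap\{\alpha\le t-s\le\beta\}$, where $R$ is its bounding rectangle and $\alpha,\beta$ are integers. Every row and column of $R$ meets $D_p$. Let $\lambda_p$ be the total number of these rows and columns.

Let $H$ contain no $\varepsilon$-clique of size $m$, and let $F$ be the set of its points in $D_p$ with $t-s\le(\alpha+\beta)/2$. Put $D=R\cap\{t-s\ge\alpha\}$. Suppose that $F$ contains a chain of $D$, running from $(s_1,t_1)$ to $(s_m,t_m)$. Then
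$$
t_m-s_1=(t_m-s_m)+(t_1-s_1)-(t_1-s_m)\le(\alpha+\beta)-\alpha=\beta .
$$
So it is also a chain of $D_p$, contrary to Lemma 6. By Lemma 5, $|F|\le|D|-\sigma(D)$.

A point $(s,t)\in D$ is the lower-left corner of a square of $D$ whenever $(s+d,t)$ and $(s,t+d)$ are both in $D$. Each row and column meets $D$ in an interval, so $|D|-\sigma(D)\le d\lambda_p$. Exchanging $s$ and $t$ gives the same bound for the remaining points of $H$ in $D_p$. Hence $|H|\le2d\sum_p\lambda_p$.

The sum $\sum_p\lambda_p$ counts the lattice lines in direction $\mathbf u$ or $\mathbf v$ that meet $\Omega$. Each such line in direction $\mathbf u$ contains a point $x\in\Omega$ with $x+\mathbf u\notin\Omega$.

Adding $\mathbf u$ changes each gap $g_i$ by a constant $\Delta_i$, where $\sum_i\Delta_i=0$ and $\sum_i|\Delta_i|\le2|I|$. If $x+\mathbf u\notin\Omega$, then $g_i(x)<-\Delta_i$ for some $i$. There are at most $|I|$ possibilities for the pair $(i,g_i(x))$, and each is realized by at most $\binom{n-1}{r-1}$ sets.

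The same count applies to $\mathbf v$, with $J$ in place of $I$. Thus $\sum_p\lambda_p\le r\binom{n-1}{r-1}$, which completes the proof. ∎

## References

[1] M. Anastos, Z. Jin, M. Kwan and B. Sudakov. Extremal, enumerative and probabilistic results on ordered hypergraph matchings. *Forum of Mathematics, Sigma* 13, 2025. arXiv:2308.12268.

[2] V. Capoyleas and J. Pach. A Turán-type theorem on chords of a convex polygon. *Journal of Combinatorial Theory, Series B* 56:9–15, 1992.

[3] Z. Füredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstraëte. Extremal problems for convex geometric hypergraphs and ordered hypergraphs. *Canadian Journal of Mathematics* 73, 2021. Theorem numbers refer to arXiv:1906.04575.

[4] Z. Füredi, D. Mubayi, J. O'Neill and J. Verstraëte. Extremal problems for pairs of triangles. arXiv:2010.11100.

[5] R. L. Graham and N. J. A. Sloane. Lower bounds for constant weight codes. *IEEE Transactions on Information Theory* 26:37–43, 1980.

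[6] J. Jonsson. Generalized triangulations and diagonal-free subsets of stack polyominoes. *Journal of Combinatorial Theory, Series A* 112:117–142, 2005.
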